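\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\bH}{{\boldsymbol H}}
\newcommand{\bV}{{\boldsymbol V}}
\newcommand{\bW}{{\boldsymbol W}}
\newcommand{\bB}{{\boldsymbol B}}
\newcommand{\bL}{{\boldsymbol L}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dn}{\partial_{\boldsymbol\nu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\fin}{\hfill$\Box$\par\medskip}

\title{Cahn--Hilliard systems with smooth potentials\\
for which most solutions do not converge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The long-time behavior of typical solutions is studied for the Cahn--Hilliard
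equation on the boundary coupled with an Allen--Cahn equation in the bulk, and
for three standard Cahn--Hilliard systems with dynamic boundary conditions.
For scalar parabolic equations of second order, a typical bounded solution
converges to an equilibrium whatever the smooth nonlinearity. We prove that this
principle fails when mass is conserved. In a smooth convex domain of dimension
two or three, we give smooth double-well potentials, arbitrarily $C^2$-close to
quartic ones, for which a solution with Gaussian initial datum has no limit with
probability arbitrarily close to one. For the classical Cahn--Hilliard equation
we obtain an open set of initial data, of prescribed mean, none of whose
solutions converges.
\end{abstract}

\section{Introduction}

This paper asks whether a typical solution of a Cahn--Hilliard system comes to
rest. Take a bounded domain $\Omega\subset\R^d$, $d\in\{2,3\}$, with smooth
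connected boundary $\Gamma$, and put $Q:=\Omega\times(0,\infty)$,
$\Sigma:=\Gamma\times(0,\infty)$. Our starting point is the problem (P) of Colli
and Fukao \cite{CF20}, without sources:
\begin{gather}
 \partial_tu_\Gamma-\Delta_\Gamma\mu_\Gamma=-\dn\mu,\quad
 \mu_\Gamma=\dn u-\Delta_\Gamma u_\Gamma+\cW_\Gamma'(u_\Gamma)
 \quad\mbox{on }\Sigma,\label{P1}\\
 -\Delta\mu=0,\quad \tau\partial_tu-\Delta u+\cW_\Omega'(u)=0
 \quad\mbox{in }Q.\label{P2}
\end{gather}
Here $\tau>0$, the functions $u_\Gamma$ and $\mu_\Gamma$ are the traces of the
order parameter $u$ and of the chemical potential $\mu$, and $\cW_\Omega$,
$\cW_\Gamma$ are double-well potentials. The mass $\int_\Gamma u_\Gamma\,d\Gamma$
is conserved and the energy
\[
 \int_\Omega\Bigl(\frac12|\nabla u|^2+\cW_\Omega(u)\Bigr)dx+
 \int_\Gamma\Bigl(\frac12|\nabla_\Gamma u_\Gamma|^2+\cW_\Gamma(u_\Gamma)\Bigr)d\Gamma
\]
decreases. Well-posedness is proved in \cite{CF20} for very general potentials;
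see \cite{CF15,CF25} for related systems. The limit points of a solution as
$t\to\infty$ are equilibria, and one would like to know that there is only one.

We recall what is known. For analytic potentials, the method of Simon
\cite{Sim83} gives convergence. It was applied to the classical Cahn--Hilliard
equation in \cite{RH99} and to dynamic boundary conditions in
\cite{WZ04,CFP06,GW08,GMS11,LW19,FW21}; see the review \cite{Wu22}. Without
analyticity, Pol\'a\v cik and Rybakowski \cite{PR96} and Pol\'a\v cik and
Simondon \cite{PS02} found nonconvergent bounded solutions of
$\partial_tu=\Delta u+F(x,u)$. Such solutions are necessarily exceptional. For
dissipative scalar equations of second order with smooth nonlinearity, the data
with convergent solutions contain an open dense set \cite{Lio84,Hir88,Pol89} and
are also typical in the sense of measure \cite{EHS08}. These theorems rest on the
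maximum principle. We know of no earlier result deciding whether their
conclusion holds for Cahn--Hilliard equations.

We show that it does not. For (P), and for the systems of
\cite{WZ04,GMS11,LW19}, the probability of convergence can be made arbitrarily
small (Theorem~2.1). For the classical equation, convergence can fail on an open
set of data (Theorem~2.2). The potentials depend on $u$ only.

The idea is the following. At a stable equilibrium of a scalar second order
equation, the linearization has a kernel of dimension at most one. A mass
constraint removes the principal mode and allows a larger kernel $X$. We take
potentials that are exactly quadratic near $0$, up to a level $\sigma$, and add
flat terms above that level. For $v\in X$, the added bulk and boundary energies
both depend on $y=\max v-\sigma$, but their relative weight depends on the shape
of $v$. They can be combined so that the energy of $v$ is, to leading order and
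up to a slowly varying factor,
\[
 e^{-1/y}\bigl\{1+(1+\vt)f_+(1/y)+(1-\vt)f_-(1/y)\bigr\}.
\]
Here $\vt\in[-1,1]$ is a shape parameter, and $f_+,f_-\ge0$ are alternating
periodic bumps. On its way to $y=0$ a solution meets infinitely many barriers,
whose openings lie alternately near $\vt=-1$ and $\vt=1$. No tuning of the
initial datum is involved.

Flat oscillating energies go back to finite-dimensional examples such as that of
\cite{PdM82}. Realizing a finite-dimensional gradient flow near a multiple
eigenvalue is the strategy of \cite{PR96,PS02}, which are the closest earlier
works. We also use invariant cones \cite{MS88}, backward uniqueness \cite{BT73}
to pull back stable sets as in \cite{Hen81}, and an alternative between fast and
slow solutions in the spirit of \cite{GGH15}.

Section~2 puts all the problems in a common form and states the two theorems.

Section~3 defines the potentials, computes the reduced energy and estimates the
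remaining part of the solution.

Section~4 describes all convergent solutions and proves the theorems.

The domains are constructed in the Appendix.

\section{Main results}

Besides (P), we consider the bulk Cahn--Hilliard equation
\begin{equation}
 \partial_tu=\Delta\mu,\quad \mu=-\Delta u+\cW_\Omega'(u)\quad\mbox{in }Q
 \label{CH}
\end{equation}
with one of the following conditions on $\Sigma$, where $\mu_\Gamma$ is given by
the second equation of \eqref{P1}:
\begin{align*}
 \mbox{(P1)}\quad&\dn\mu=0,\quad \partial_tu_\Gamma=-\mu_\Gamma
   &&\mbox{(see \cite{WZ04})},\\
 \mbox{(P2)}\quad&\mu_{|_\Sigma}=\mu_\Gamma,\quad
   \partial_tu_\Gamma=\Delta_\Gamma\mu_\Gamma-\dn\mu
   &&\mbox{(see \cite{GMS11,CF15})},\\
 \mbox{(P3)}\quad&\dn\mu=0,\quad \partial_tu_\Gamma=\Delta_\Gamma\mu_\Gamma
   &&\mbox{(see \cite{LW19})},\\
 \mbox{(CH)}\quad&\dn\mu=\dn u=0&&\mbox{(the classical problem)}.
\end{align*}

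\subsection{Definition of the solution}

Put $\bL^p:=L^p(\Omega)\times L^p(\Gamma)$, with norm $\|\cdot\|_p$, and
$\bH:=\bL^2$. Let $\bV$ be the space of $z\in H^1(\Omega)$ whose trace $z_\Gamma$
lies in $H^1(\Gamma)$, and define $\bW$ likewise with $H^2$. We identify $z$ with
$(z,z_\Gamma)$. A symbol such as $\cW$, $g$ or $\lambda$ stands for a pair with
components indexed by $\Omega$ and $\Gamma$, and $\int$ is the sum of the two
integrals. Set
\[
 a(u,z):=\int_\Omega\nabla u\cdot\nabla z\,dx
 +\int_\Gamma\nabla_\Gamma u_\Gamma\cdot\nabla_\Gamma z_\Gamma\,d\Gamma .
\]
For (CH), all boundary components and boundary integrals are omitted.

If $\int z=0$, let $|z|_*:=\sup\{\int z\tilde z: a(\tilde z,\tilde z)\le1\}$.
Define $|\cdot|_{*,\Omega}$ and $|\cdot|_{*,\Gamma}$ in the same way on $\Omega$
alone and on $\Gamma$ alone. Each problem has a space $\bV_0\subset\bV$ of
variations of zero mass and an inner product $b$ on it:
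\[
\begin{array}{c|c|c}
 &\mbox{constraints defining }\bV_0&|z|_b^2=b(z,z)\\ \hline
 \mbox{(P)}&\int_\Gamma z_\Gamma=0&\tau|z|_{L^2(\Omega)}^2+|(0,z_\Gamma)|_*^2\\[2pt]
 \mbox{(P1)}&\int_\Omega z=0&|z|_{*,\Omega}^2+|z_\Gamma|_{L^2(\Gamma)}^2\\[2pt]
 \mbox{(P2)}&\int_\Omega z+\int_\Gamma z_\Gamma=0&|z|_*^2\\[2pt]
 \mbox{(P3)}&\int_\Omega z=\int_\Gamma z_\Gamma=0&|z|_{*,\Omega}^2+|z_\Gamma|_{*,\Gamma}^2\\[2pt]
 \mbox{(CH)}&\int_\Omega z=0&|z|_{*,\Omega}^2
\end{array}
\]
The Poincar\'e inequality and the definition of the dual norms give
\begin{equation}
 |z|_b\le C|z|_\bH,\quad |z|_\bH^2\le C|z|_b|z|_\bV\quad\mbox{for all }z\in\bV_0.
 \label{interp}
\end{equation}
Let $\bB$ be the completion of $\bV_0$ for $|\cdot|_b$.

\paragraph{Definition 2.1.}
{\it A solution with datum $u_0\in\bV$ is a function $u$ such that
$u-u_0\in L^\infty(0,T;\bV_0)\cap H^1(0,T;\bB)$ for all $T>0$, $u(0)=u_0$, and
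\begin{equation}
 b(u',z)+a(u,z)+\int\cW'(u)z=0\quad\mbox{for all }z\in\bV_0,
 \mbox{ for a.a.\ }t>0.
 \label{weak}
\end{equation}
An equilibrium is a solution independent of time.}

\medskip
This is the usual weak formulation with the chemical potentials eliminated. For
the potentials below, it gives for (P) the solution of
\cite[Definition~2.1]{CF20}. Orbits are precompact in
$\bV\cap C(\overline\Omega)$ for $t\ge1$ (Proposition~3.2). Thus convergence as
$t\to\infty$ in that space is equivalent to convergence in the sense of
distributions, and we simply say that $u$ \emph{converges}.

\subsection{Main theorems}

Given $\lambda_\Omega,\lambda_\Gamma>0$, let $\cW^0(r):=\frac\lambda4(r^2-1)^2$.
We shall construct $C^\infty$ potentials $\cW^\sigma$, for small $\sigma>0$, with
\begin{equation}
 (\cW^\sigma)'(r)=\lambda(r^3-r)\ \mbox{ for }|r|\ge3\sigma,\qquad
 \|\cW^\sigma-\cW^0\|_{C^2(\R)}\le C\sigma^2 .
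 \label{close}
\end{equation}
They have two nondegenerate minima at $\pm1$, one nondegenerate maximum, and no
other critical point. Let $\cC_\sigma\subset\bV$ be the set of data whose solution
converges; it is a Borel set by the Cauchy criterion. A Gaussian measure is called
nondegenerate if it has full support.

\paragraph{Theorem 2.1.}
{\it Let $d=2$ or $3$. There exist a smooth uniformly convex domain
$\Omega\subset\R^d$, numbers $\lambda_\Omega,\lambda_\Gamma>0$ and $C^\infty$
potentials $\cW^\sigma$ satisfying \eqref{close} such that the following holds
for {\rm(P)} with any $\tau>0$, and for {\rm(P1)}, {\rm(P2)}, {\rm(P3)}.
\begin{enumerate}
\item[\rm(i)] For every nondegenerate Gaussian measure $\mathbb P$ on $\bV_0$,
\[
 \lim_{\sigma\searrow0}\mathbb P(\cC_\sigma\cap\bV_0)=0 .
\]
\item[\rm(ii)] For every sufficiently small $\sigma>0$ there is a nonempty open
set $\cO\subset\bV$ such that $\cC_\sigma\cap\cO$ is meagre and is null for every
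nondegenerate Gaussian measure on $\bV$.
\end{enumerate}}

In (ii) the masses vary, so generic convergence cannot be restored by perturbing
them. The second theorem needs no boundary energy.

\paragraph{Theorem 2.2.}
{\it Let $d=2$ or $3$. There exist a bounded Lipschitz domain $\Omega\subset\R^d$,
a number $\lambda>0$ and $C^\infty$ potentials $\cW^\sigma$ satisfying
\eqref{close} with the following property. For every sufficiently small
$\sigma>0$ there is a nonempty open set $\cO\subset\bV_0$ such that no solution of
{\rm(CH)} with datum in $\cO$ converges.}

\paragraph{Remark 1.}
The domain of Theorem~2.1 can be taken arbitrarily close to the unit ball. That of
Theorem~2.2 is a slightly deformed square, or a cylinder over it. The persistent
oscillations have amplitude $O(\sigma)$. The probability in (i) is not zero for
$\sigma>0$, because data very close to $0$ only meet the quadratic part of the
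potentials.

\section{Reduced problem and uniform estimates}

Until Section~4.4 we treat (P) and (P1)--(P3). The letters $c,C$ denote positive
constants. They do not depend on $\sigma$, except where $\sigma$ is said to be
fixed.

\subsection{The domain and the potentials}

Fix a smooth $2$-periodic function $f\ge0$ that vanishes on $[1,2]$, and write
$\tilde f:=f-f'$. We choose $f$ so that $\tilde f(s_0)\le-4$ for some
$s_0\in(0,1)$. Put $f_+(s):=f(s)$ and $f_-(s):=f(s+1)$. Since $\tilde f$ vanishes
wherever $f$ does, compactness gives $\kappa\in(0,1)$ such that, for
$\theta\in[0,1]$, $\xi\in[0,2]$ and $s\in\R$,
\begin{equation}
 \theta\xi\tilde f(s)\le-\tfrac12\quad\Longrightarrow\quad
 \xi\ge\kappa\ \mbox{ and }\ \theta f(s)\ge\kappa .
 \label{kappa}
\end{equation}
Set $\alpha:=(d-1)/2$ and $q(u,z):=a(u,z)-\int\lambda uz$. The next statement is
proved in the Appendix.

\paragraph{Proposition 3.1.}
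{\it There exist a smooth uniformly convex domain $\Omega=-\Omega$, numbers
$\lambda_\Omega,\lambda_\Gamma>0$ and a $d$-dimensional space $X$ of smooth odd
functions with the following properties.
\begin{enumerate}
\item[\rm(a)] $q(v,z)=0$ for $v\in X$ and $z\in\bV$. For each of the four problems,
$X\subset\bV_0$ and $q(z,z)>0$ for all $z\in\bV_0\setminus X$.
\item[\rm(b)] Every $v\in\cS:=\{v\in X:\max v=1\}$ attains its maximum at a single
point $P$. This point lies on $\Gamma$, the Hessian $\nabla_\Gamma^2v(P)$ is
negative definite, and $\dn v(P)>0$. We put
\[
 k(v):=(2\pi)^\alpha|\det\nabla_\Gamma^2v(P)|^{-1/2},\qquad
 \rho(v):=1/\dn v(P).
\]
\item[\rm(c)] $\rho=\rho_0+\rho_1\vt$ with constants $\rho_0$, $\rho_1>0$ and
$\vt(\cS)=[-1,1]$. For either sign and every $\theta\in[\kappa,\max f]$, the
function $k\{1+\theta(1\pm\vt)\}$ on $\cS$ has no critical point with nonnegative
Hessian in the set $\{1\pm\vt\ge\kappa\}$.
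\end{enumerate}}

Let $X^\perp$ be the $b$-orthogonal complement of $X$ in $\bV_0$. By (a) and the
compactness of $\bV\subset\bH$, there is $\gamma_0>0$ with
\begin{equation}
 q(w,w)\ge c|w|_\bV^2,\quad q(w,w)\ge\gamma_0|w|_b^2\quad
 \mbox{for all }w\in X^\perp .
 \label{gap}
\end{equation}
The space $\widetilde X:=\{v\in\bV:q(v,z)=0\mbox{ for all }z\in\bV_0\}$ is
finite-dimensional and consists of smooth functions. We have
$\widetilde X\cap\bV_0=X$ and, by the Lax--Milgram lemma,
$\bV=\widetilde X\oplus X^\perp$. We always write
\[
 u=v+w,\quad v\in\widetilde X,\quad w\in X^\perp .
\]
Property (b) persists for functions in $\widetilde X$ close to $\cS$. Hence
$\max v$ is smooth there, and $k,\rho,\vt$ extend smoothly.

For $\beta>0$ and a smooth $2$-periodic function $\varphi$, put
\[
 J^\beta\varphi(s):=\frac1{\Gamma(\beta)}\int_0^\infty
 e^{-\xi}\xi^{\beta-1}\varphi(s+\xi)\,d\xi ,
\]
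where $\Gamma(\beta)$ is Euler's function. The operator $J^\beta$ multiplies
$e^{i\pi ns}$ by $(1-i\pi n)^{-\beta}$. It therefore has an inverse $J^{-\beta}$
on smooth real periodic functions. Define
\[
 \varphi_\Omega:=\frac1{\rho_1}J^{-\alpha-1}(f_+-f_-),\quad
 \varphi_\Gamma:=J^{-\alpha}\Bigl(f_++f_--\frac{\rho_0}{\rho_1}(f_+-f_-)\Bigr),
\]
so that
\begin{equation}
 J^\alpha\varphi_\Gamma+\rho J^{\alpha+1}\varphi_\Omega=(1+\vt)f_++(1-\vt)f_- .
 \label{comb}
\end{equation}
Take smooth $\chi,\zeta:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1/8]$, $\chi=0$ on
$[1/4,\infty)$, $\zeta=0$ on $[-2,2]$ and $\zeta=1$ outside $(-3,3)$. Let $h(r):=0$
for $r\le\sigma$. For $r=\sigma+\eta$ with $\eta>0$, let
\begin{equation}
 h_\Omega(r):=r\eta^{-2}e^{-1/\eta}\chi(\eta/\sigma)\varphi_\Omega(1/\eta),\quad
 h_\Gamma(r):=e^{-1/\eta}\bigl\{1+\chi(\eta/\sigma)\varphi_\Gamma(1/\eta)\bigr\}.
 \label{h}
\end{equation}
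The potentials are given by
\begin{equation}
\begin{gathered}
 g(r):=\zeta(r/\sigma)\lambda r^3+\bigl(1-\zeta(r/\sigma)\bigr)h'(r),\\
 G(r):=\int_0^rg(s)\,ds,\qquad
 \cW^\sigma(r):=\frac\lambda4-\frac\lambda2r^2+G(r).
\end{gathered}
 \label{pot}
\end{equation}
For $\sigma=0$ we put $g(r):=\lambda r^3$. For small $\sigma>0$ these functions
are smooth and satisfy \eqref{close}. Moreover,
\begin{gather}
 |g'(r)|\le C(r^2+\sigma^2)\ \mbox{ on }\R,\qquad
 g=0\ \mbox{ on }[-2\sigma,\sigma],\label{g1}\\
 |g^{(j)}(\sigma+\eta)|\le C\eta^{-8}e^{-1/\eta}\quad
 \mbox{for }0<\eta\le\sigma,\ j=0,1,2,\label{g2}\\
 rg(r)\ge0\ \mbox{ for }r\notin[\sigma,5\sigma/4],\qquad
 g_\Gamma(r)\ge e^{-5/(2\sigma)}\ \mbox{ for }r\ge7\sigma/5.\label{g3}
\end{gather}
Up to a constant, the energy is $E_\sigma(u):=\frac12q(u,u)+\int G(u)$. We call
$u\in\bV$ \emph{admissible} if $\mathrm{dist}(u,\bV_0)\le\sigma^2$. This property is
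preserved by the flow. It implies that $u-m\in\bV_0$ for some $m\in\widetilde X$
with $|m|_\bV\le C\sigma^2$.

\subsection{A priori estimates}

We use elliptic regularity for the bulk--surface operator (see
\cite[Lemma~C]{CF15}) in the following form:
\begin{equation}
 |a(u,z)|\le K|z|_\bH\ \mbox{ for all }z\in\bV_0\quad\Longrightarrow\quad
 |u|_\bW\le C(K+|u|_\bV).
 \label{ell}
\end{equation}
Indeed, the constraints are continuous on $\bH$, so the hypothesis extends to all
$z\in\bV$ with $C(K+|u|_\bV)$ in place of $K$.

\paragraph{Proposition 3.2.}
{\it For small $\sigma\ge0$ and $u_0\in\bV$ there is a unique solution
$u(t)=S^\sigma_tu_0$. It satisfies $\frac d{dt}E_\sigma(u)=-|u'|_b^2$ and
$u'\in L^1(0,T;\bH)$ for all $T$. The norms $|u(t)|_\bV$, $t\ge0$, and
$|u(t)|_\bW$, $t\ge1$, are bounded in terms of $|u_0|_\bV$ only. All limit points
of $u(t)$ as $t\to\infty$ are equilibria. The solution depends continuously on
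$u_0$, and on $(\sigma,u_0)$ at $\sigma=0$, both in $C([0,T];\bL^4)$ and, for each
$t\ge1$, in $\bV\cap C(\overline\Omega)$.}

\paragraph{Proof.}
Since $(\cW^\sigma)''\ge-C$, \eqref{interp} shows that
$E_\sigma(u_0+\cdot)+C|\cdot|_b^2$, extended by $+\infty$, is convex and lower
semicontinuous on $\bB$. Existence, uniqueness and the energy identity follow from
the theory of subdifferential flows \cite{Bre73}. The difference $z$ of two
solutions with equal masses satisfies $\frac d{dt}|z|_b^2+|z|_\bV^2\le C|z|_b^2$.
Applying this to difference quotients in time, we get
$\sqrt t\,u'\in L^2(0,T;\bV)$ and a bound for $|u'(t)|_b$, $t\ge1$. The bound in
$\bW$ follows from \eqref{ell} and $\bV\subset\bL^6$. By \eqref{interp},
$|u'|_\bH\le Ct^{-1/4}|u'|_b^{1/2}|\sqrt t\,u'|_\bV^{1/2}$, which is integrable.
Continuous dependence follows from the Aubin--Lions lemma and uniqueness. The
assertion on limit points is LaSalle's principle. \fin

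As $G\to\lambda r^4/4$ uniformly, \eqref{gap} gives the following stability
property. For every $r_0>0$ there is $\delta>0$ such that, for $\sigma<\delta$ and
admissible $u_0$,
\begin{equation}
 E_\sigma(u_0)<\delta\quad\Longrightarrow\quad
 |S_t^\sigma u_0|_\bV\le r_0\ \mbox{ for all }t\ge0.
 \label{stab}
\end{equation}

For $v\in\widetilde X$ put
\[
 \cH(v):=\int G(v),\quad p:=\max v,\quad y:=p-\sigma,\quad \hat v:=v/p .
\]
The symbol $\nabla$, applied to $\cH$ or $y$, denotes the gradient along $X$ with
respect to $b$. If $v$ is admissible and $y\le\sigma/2$, then $\|v\|_\infty\le
3\sigma/2+C\sigma^2$, because $v-m$ is odd. If moreover $y>0$, then $\hat v$ is
within $O(\sigma)$ of $\cS$. In this case we evaluate $k$ and $\vt$ at $\hat v$ and
set
\begin{align*}
 \Lambda&:=(y^2/p)^\alpha e^{-1/y},\\
 A&:=1+\chi(y/\sigma)\bigl\{(1+\vt)f_+(1/y)+(1-\vt)f_-(1/y)\bigr\},\\
 B&:=1+\chi(y/\sigma)\bigl\{(1+\vt)\tilde f_+(1/y)+(1-\vt)\tilde f_-(1/y)\bigr\}.
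\end{align*}
Note that $\Lambda\ge y^2e^{-1/y}$ and $c\le|\nabla y|_b\le C$.

\paragraph{Lemma 3.1.}
{\it For admissible $v\in\widetilde X$ with $0<y\le\sigma/2$,
\begin{equation}
 \cH(v)=k\Lambda\{A+o(1)\},\qquad
 \nabla\cH(v)=k\Lambda y^{-2}\{B\nabla y+o(1)\}.
 \label{asy}
\end{equation}
The remainders tend to zero as $y\to0$, uniformly in $\hat v$ and in small $\sigma$.
The first remainder does so together with its first and second derivatives with
respect to $\hat v$ at fixed $y$.}

\paragraph{Proof.}
On the range of $v$ we have $G=h$. Outside a neighborhood of the maximum point $P$,
we have $v-\sigma\le y-cp\le(1-c)y$. That region contributes $O(e^{-(1+c)/y})$ to
$\cH$ and to its derivatives, so we may remove it by a smooth cut-off.

By the Morse lemma with parameters there are coordinates
$(\xi,\xi_d)\in\R^{d-1}\times[0,\infty)$ near $P$, depending smoothly on $\hat v$
locally, in which
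\[
 \Gamma=\{\xi_d=0\},\qquad \hat v=1-\tfrac12|\xi|^2-\xi_d .
\]
At the origin, the surface and volume Jacobians are $(2\pi)^{-\alpha}k$ and
$(2\pi)^{-\alpha}k\rho$. Replace $\xi$ by $yp^{-1/2}\xi$ and $\xi_d$ by
$y^2p^{-1}\xi_d$, and put $s:=|\xi|^2/2+\xi_d$. Then $\eta=v-\sigma$ satisfies
\[
 \eta=y(1-ys),\qquad \frac1\eta=\frac1y+\frac s{1-ys}\qquad(s<1/y).
\]
For bounded $s$, the differences $1/\eta-1/y-s$, $\eta/y-1$, $v/p-1$ and
$\chi(\eta/\sigma)-\chi(y/\sigma)$ are $O(y)$. For all $s<1/y$ and $j\ge0$ we have
$(y/\eta)^je^{-1/\eta}\le C_je^{-1/y}e^{-s/2}$. Dominated convergence and polar
coordinates give
\begin{align*}
 \int_\Gamma h_\Gamma(v)\,d\Gamma
 &=k\Lambda\bigl\{1+\chi(y/\sigma)J^\alpha\varphi_\Gamma(1/y)+o(1)\bigr\},\\
 \int_\Omega h_\Omega(v)\,dx
 &=k\Lambda\bigl\{\rho\,\chi(y/\sigma)J^{\alpha+1}\varphi_\Omega(1/y)+o(1)\bigr\}.
\end{align*}
Derivatives with respect to $\hat v$ fall only on the Jacobians and on the cut-off.
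With \eqref{comb}, this proves the first formula.

For $z\in X$ we have $b(\nabla\cH,z)=\int h'(v)z$ and $b(\nabla y,z)=z(P)$. The
function $h'$ is obtained from \eqref{h} by multiplying by $\eta^{-2}$ and replacing
$\chi\varphi$ by $\chi(\varphi-\varphi')+O(\eta)$. Since $J^\beta$ commutes with
differentiation, the same computation proves the second formula. \fin

To control $w$, put $N:=100$ and $Z:=|w|_b^2-y_+^{2N}$, where $y_+:=\max\{y,0\}$.
Note that $Z<0$ implies $y>0$.

\paragraph{Lemma 3.2.}
{\it Let $r_0$ be small and fix a small $\sigma>0$. There is $y_0\in(0,\sigma/2)$
with the following properties. Let $u$ be an admissible solution with
$|u|_\bV\le r_0$ and $y\le y_0$ on an interval $I$.
\begin{enumerate}
\item[\rm(a)] If $Z(t_0)<0$ for some $t_0\in I$, then $Z<0$ at all later times in $I$.
At those times which are also $\ge1$,
\begin{equation}
 |v'+\nabla\cH(v)|_b\le Cy^2\Lambda,
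 \label{ode}
\end{equation}
where $C$ depends on the solution only through a bound for $|u_0|_\bV$.
\item[\rm(b)] If $I=[t_0,\infty)$ and $Z\ge0$ on $I$, then $u$ has a limit $u_\infty$,
and $|u(t)-u_\infty|_b=O(e^{-\gamma_0t/2})$.
\end{enumerate}}

\paragraph{Proof.}
Equation \eqref{weak} splits into
\[
 b(v',z)=-\int g(u)z\quad(z\in X),\qquad
 b(w',z)+q(w,z)=-\int g(u)z\quad(z\in X^\perp).
\]
By \eqref{g1} and \eqref{g2}, we have
$|g(u)-g(v)|_\bH\le C(r_0^2+\sigma^2)|w|_\bV$ and $|g(v)|_\bH\le Cy_+^{N+1}$.
Testing with $v'$ and $w$, and using \eqref{gap}, we find $c_1>0$ such that
\begin{equation}
 |v'|_b\le C(y_+^{N+1}+|w|_\bV),\qquad
 \frac d{dt}|w|_b^2+\gamma_0|w|_b^2+2c_1|w|_\bV^2\le Cy_+^{2N+2}.
 \label{vw}
\end{equation}
As $y$ is a Lipschitz function of $v$, the first bound and the Young inequality give
$|\frac d{dt}y_+^{2N}|\le c_1|w|_\bV^2+Cy_+^{2N+1}$. Hence, for small $y_0$,
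\[
 Z'+\gamma_0Z\le Cy_+^{2N+1}-\gamma_0y_+^{2N}\le0,
\]
and $Z$ stays negative once it is negative. If $Z<0$ and $t\ge1$, then $w$ is
bounded in $\bW$. The Gagliardo--Nirenberg inequality and \eqref{interp} yield
\[
 \|w\|_\infty\le C|w|_\bH^{1/4}\le C|w|_b^{1/8}\le Cy^{12}.
\]
By \eqref{g2}, $\|g(u)-g(v)\|_\infty\le Cy^4e^{-1/y}$, which gives \eqref{ode}.

If $Z\ge0$, then $Cy_+^{2N+2}\le Cy_0^2|w|_b^2\le c_1|w|_\bV^2$. So \eqref{vw} gives
$|v'|_b\le C|w|_\bV$ and
$|w(t)|_b^2+\int_t^{t+1}|w|_\bV^2\,ds=O(e^{-\gamma_0t})$. This proves (b). \fin

\section{Proof of the main theorems}

\subsection{Thin sets of initial data}

We call a subset of $\bV$ \emph{thin} if it is covered by countably many closed sets
$F$ with this property: for all $z$ in some nonempty open subset of $\bV_0$, every
line parallel to $z$ meets $F$ in at most one point.

Such an $F$ is nowhere dense. It is also null for every nondegenerate Gaussian
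measure on $\bV$ or on $\bV_0$. Indeed, the Cameron--Martin space is dense and
$\bV_0$ has finite codimension, so $z\ne0$ can be chosen in that space. The
uncountably many sets $F+sz$, $s\in\R$, are disjoint. By the Cameron--Martin theorem
they would all have positive measure if $F$ did.

The difference $z=u_1-u_2$ of two solutions with equal masses solves
\begin{equation}
 b(z',\tilde z)+q_M(z,\tilde z)=0\quad(\tilde z\in\bV_0),\qquad
 q_M(z,\tilde z):=q(z,\tilde z)+\int Mz\tilde z,
 \label{lin}
\end{equation}
where $M=\int_0^1g'(u_2+sz)\,ds$ is bounded below and is bounded in $\bL^3$.

\paragraph{Lemma 4.1.}
{\it Let $M_*\in\bL^\infty$, and let $\gamma\in\R$ not be an eigenvalue of $q_{M_*}$
relative to $b$ on $\bV_0$. Write $z=z_-+z_+$ according to the eigenvalues below and
above $\gamma$, and put $\cK:=\{z\in\bB:|z_-|_b>|z_+|_b\}$. There is $\delta>0$ such
that, if $z$ solves \eqref{lin}, $|M(t)-M_*|_\bH\le\delta$ for $t\ge T$, and
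$z(T)\in\cK$, then $\liminf_{t\to\infty}e^{\gamma t}|z(t)|_b>0$.}

\paragraph{Proof.}
We have $|\int(M-M_*)z_\pm^2|\le C\delta|z_\pm|_\bV^2$. For small $\delta$, testing
\eqref{lin} with $z_--z_+$ gives
\[
 \frac12\frac d{dt}\bigl(|z_-|_b^2-|z_+|_b^2\bigr)
 =q_M(z_+,z_+)-q_M(z_-,z_-)\ge-\gamma\bigl(|z_-|_b^2-|z_+|_b^2\bigr).
\]
Thus $e^{2\gamma t}(|z_-|_b^2-|z_+|_b^2)$ is nondecreasing. \fin

\paragraph{Lemma 4.2.}
{\it Fix a small $\sigma\ge0$. Let $F\subset\bV$ be closed, $T>0$, and let
$\cK=-\cK\subset\bB$ be a nonempty open cone. Suppose that
$S_T^\sigma u_1-S_T^\sigma u_2\notin\cK$ whenever $u_1,u_2\in F$ and
$u_1-u_2\in\bV_0$. Then $F$ is thin.}

\paragraph{Proof.}
Let $U_M:\bB\to\bB$ map $z(0)$ to $z(T)$ in \eqref{lin}. Fix $u_0\in F$, with
solution $u$, and put $M_0:=g'(u)$. We claim that $U_{M_0}$ has dense range.

Its adjoint is $U_M$ with $M(t)=M_0(T-t)$, so we must show that this operator is
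injective. Since $|g''(r)|\le C(1+|r|)$, Proposition~3.2 gives
$M'\in L^1(0,T;\bL^{3/2})$. A nonzero solution of \eqref{lin} belongs to
$\bV_0\setminus\{0\}$ at some small time. Consider its Galerkin approximations from
that time on. For them, the quotient $R:=q_M(z,z)/|z|_b^2$ satisfies
\[
 R'=\frac1{|z|_b^2}\Bigl(\int M'z^2-2|z'|_b^2+2\frac{b(z',z)^2}{|z|_b^2}\Bigr)
 \le C\|M'\|_{3/2}(R+C).
\]
So $R$ is bounded above. As $\frac d{dt}\log|z|_b=-R$, we obtain a positive lower
bound for $|z(T)|_b$, which passes to the limit. The claim follows.

Choose $z_0\in\bV_0$ with $U_{M_0}z_0\in\cK$. If $u_1,u_2\to u_0$ in $\bV$, the
coefficient $M$ belonging to their solutions tends to $M_0$ in $L^\infty(0,T;\bH)$,
by Proposition~3.2. The energy estimate for \eqref{lin} then gives $U_M\to U_{M_0}$
in operator norm. Hence, for $u_1,u_2$ in a small closed ball about $u_0$ and $z$ near
$z_0$, the relation $u_1-u_2=sz$ with $s\ne0$ implies
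$S_T^\sigma u_1-S_T^\sigma u_2=sU_Mz\in\cK$. Such $u_1,u_2$ cannot both lie in $F$.
Countably many of these balls cover $F$. \fin

We call an equilibrium $u_*$ \emph{unstable} if $q_{g'(u_*)}(z,z)<0$ for some
$z\in\bV_0$.

\paragraph{Lemma 4.3.}
{\it The data whose solutions converge to an unstable equilibrium are contained in a
thin Borel set $\cN_\sigma$.}

\paragraph{Proof.}
Given an unstable $u_*$, use Lemma~4.1 with $M_*=g'(u_*)$ and $\gamma<0$ close to $0$.
Then $\cK\ne\emptyset$. For small $\delta_*>0$ and $n\ge1$, consider the closed set
\[
 F:=\{u_0:\|S^\sigma_tu_0-u_*\|_\infty\le\delta_*\mbox{ for all }t\ge n\}.
\]
The difference of two solutions from $F$ with equal masses is bounded, so it is not
in $\cK$ at time $n$. By Lemma~4.2, $F$ is thin. The set of unstable equilibria is
covered by countably many of the open balls
$\{\|\cdot-u_*\|_\infty<\delta_*\}$ of $C(\overline\Omega)$. \fin

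\subsection{The convergent solutions}

\paragraph{Lemma 4.4.}
{\it For small $\sigma>0$, every admissible equilibrium either is unstable, or
belongs to $\widetilde X$ and satisfies $y\le0$.}

\paragraph{Proof.}
Let $u=v+w$ be an admissible equilibrium. Testing with $u-m$ gives
\[
 q(w,w)+\int g(u)(u-m)=0 .
\]
Let $D$ be the set where $u\notin[\sigma,5\sigma/4]$. On $D$ the integrand is
nonnegative, by \eqref{g1} and \eqref{g3}. Off $D$ it is
$O(\sigma^{-8}e^{-4/\sigma})$, by \eqref{g2}. Therefore
\begin{equation}
 |w|_\bV^2+\int_Dg(u)(u-m)\le e^{-3/\sigma}.
 \label{eq1}
\end{equation}
It follows that $u$ is bounded in $\bL^4$, hence in $\bV$, and by \eqref{ell} in
$\bW$. By interpolation, $\|w\|_\infty\le Ce^{-c/\sigma}$. If $p\ge3\sigma/2$, then
$u\ge7\sigma/5$ on a part of $\Gamma$ of measure at least $c$. By \eqref{g3}, the
integral in \eqref{eq1} would be at least $c\sigma e^{-5/(2\sigma)}$, which is
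impossible. Thus $y<\sigma/2$.

Now $u$ and $v$ take values in $[-2\sigma,2\sigma]$, and \eqref{gap}, \eqref{g1},
\eqref{ell} give
\[
 |w|_\bW\le C|g(u)|_\bH\le C|g(v)|_\bH+C\sigma^2|w|_\bH .
\]
If $y\le0$, we conclude that $w=0$. If $y>0$, we get
$\|w\|_\infty\le Cy^{-8}e^{-1/y}$. Then \eqref{g2} yields
$\|g^{(j)}(u)-g^{(j)}(v)\|_\infty\le e^{-3/(2y)}$ for $j=0,1$. If in addition $u$ is
not unstable, it follows that\begin{equation}
 |\nabla\cH(v)|_b\le Ce^{-3/(2y)},\qquad
 \cH''(v)[z,z]\ge-Ce^{-3/(2y)}|z|_b^2\quad\mbox{for all }z\in X.
 \label{eq2}
\end{equation}

Suppose that this happens along a sequence $\sigma\to0$. We may assume that
$\hat v\to v_*\in\cS$, $\chi(y/\sigma)\to\chi_*$ and $1/y\to s_*$ modulo $2$. The
errors in \eqref{eq2} are $o(\Lambda)$, so \eqref{asy} gives $B\to0$. Thus, for one
choice of the sign,
\[
 \chi_*\bigl(1\pm\vt(v_*)\bigr)\tilde f_\pm(s_*)=-1,\qquad f_\mp(s_*)=0 .
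\]
By \eqref{kappa}, we have $1\pm\vt(v_*)\ge\kappa$ and
$\theta:=\chi_*f_\pm(s_*)\ge\kappa$. The hypersurfaces
$\{z\in m/p+X:\max z=1\}$ converge smoothly to $\cS$. By Lemma~3.1, the functions
$z\mapsto\cH(pz)/\Lambda$ on them converge in $C^2$ to $k\{1+\theta(1\pm\vt)\}$. By
\eqref{eq2}, $v_*$ is a critical point of this function with nonnegative Hessian.
This contradicts Proposition~3.1(c). \fin

The next lemma is where the barriers act.

\paragraph{Lemma 4.5.}
{\it Fix a small $\sigma>0$. If an admissible solution converges to
$u_\infty\in\widetilde X$ with $\max u_\infty\le\sigma$, then
$|u(t)-u_\infty|_b=O(e^{-\gamma_0t/2})$.}

\paragraph{Proof.}
Since $|u_\infty|_\bV\le C\sigma$, Lemma~3.2 applies for large times. If the
conclusion fails, we are in its case (a). Then $y(t)>0$ for large $t$, $y(t)\to0$,
and \eqref{asy}, \eqref{ode} give
\begin{equation}
 y'=-k\Lambda y^{-2}\bigl\{B|\nabla y|_b^2+o(1)\bigr\}.
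 \label{yprime}
\end{equation}
The function $\vt(t)$ has a limit. Suppose that it is nonnegative. At late times when
$1/y\in s_0+2\mathbb N$, we have $B=1+(1+\vt)\tilde f(s_0)\le-2$, and hence $y'>0$.
So $y$ cannot cross these levels downwards, which contradicts $y\to0$. If the limit
of $\vt$ is negative, use the levels $1/y\in s_0+1+2\mathbb N$. \fin

\subsection{Proof of Theorem 2.1}

Let $\cK$ be the cone of Lemma~4.1 for $M_*=0$ and $\gamma=\gamma_0/4$; in this case
$z_-$ is the projection of $z$ onto $X$. By \eqref{g1}, we can fix $r_0$ so small that
Lemma~4.1 applies, for all small $\sigma\ge0$, to two solutions of equal masses that
stay in the ball $|u|_\bV\le r_0$.

We first consider the quartic flow $S^0$. Let $\cN_0$ be the union over $n\ge1$ of the
closed sets
\[
 \bigl\{u_0\in\bV_0:\ |S_t^0u_0|_\bV\le r_0\mbox{ and }
 |S_t^0u_0|_b\le ne^{-\gamma_0t/2}\mbox{ for all }t\ge n\bigr\}.
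\]
By Lemma~4.1, the difference of two solutions from such a set is not in $\cK$ at time
$n$. So $\cN_0$ is thin, by Lemma~4.2.

Fix $\bar u_0\in\bV_0\setminus\cN_0$ and write $\bar u(t)=S_t^0\bar u_0=v+w$. For
$\sigma=0$, the only equilibrium in $\bV_0$ is $0$, as one sees by testing its equation
with itself. Hence $\bar u(t)\to0$ in $\bV$. Suppose that $|v|_b\le|w|_b$ for all large
$t$. Then $|g(\bar u)|_\bH=o(1)|w|_\bV$, so that
$\frac d{dt}|w|_b^2+\gamma_0|w|_b^2\le0$ for large $t$. This would put $\bar u_0$ in
$\cN_0$. We conclude that there is $T\ge1$ with
\[
 \bar u(T)\in\cK,\qquad E_0(\bar u(T))<\delta,
\]
where $\delta$ is the number associated with $r_0$ in \eqref{stab}.

We claim that there are a neighborhood $\cO_*$ of $\bar u_0$ in $\bV$ and
$\sigma_*>0$ such that
\begin{equation}
 \{u_0\in\cO_*\cap\cC_\sigma:u_0\mbox{ is admissible}\}\subset\cN_\sigma
 \quad\mbox{for }0<\sigma<\sigma_* .
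 \label{claim}
\end{equation}
Indeed, let $u_0\notin\cN_\sigma$ be admissible and let its solution $u$ converge to
$u_\infty$. By Lemmas~4.3--4.5,
\[
 |u_\infty|_\bV\le C\sigma,\qquad |u(t)-u_\infty|_b=O(e^{-\gamma_0t/2}).
\]
If $\cO_*$ and $\sigma_*$ are small, Proposition~3.2 gives $u(T)-u_\infty\in\cK$ and
$E_\sigma(u(T))<\delta$. By \eqref{stab}, we have $|u(t)|_\bV\le r_0$ for $t\ge T$.
Lemma~4.1, applied to the solutions $u$ and $u_\infty$, yields
$\liminf e^{\gamma_0t/4}|u(t)-u_\infty|_b>0$. This contradiction proves \eqref{claim}.

By \eqref{claim}, the indicator function of $\cC_\sigma\setminus\cN_\sigma$ tends to
zero at every point of $\bV_0\setminus\cN_0$. Since thin sets are null, dominated
convergence gives (i). For (ii), take any $\bar u_0\in\bV_0\setminus\cN_0$, choose
$\cO_*$ open, and put $\cO:=\{u_0\in\cO_*:\mathrm{dist}(u_0,\bV_0)<\sigma^2\}$. \fin

\subsection{Proof of Theorem 2.2}

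The maximum and the minimum of $v$ now play the roles of the boundary and the bulk.
The following statement is proved in the Appendix.

\paragraph{Proposition 4.1.}
{\it There is a domain $\Omega\subset\R^2$, obtained from $(0,\pi)^2$ by a small smooth
deformation that is the identity near the corners, with the following properties.
It is symmetric about the diagonal through $P_+=(0,0)$ and $P_-=(\pi,\pi)$. Its first
positive Neumann eigenvalue $\lambda$ has eigenspace $X=\mathrm{span}\{\phi,\psi\}$,
with $\phi$ even and $\psi$ odd for this symmetry. For $\xi$ near $1/2$, the function
$\phi+\xi\psi$ has the maximum $1$, attained only at $P_+$, and the minimum $-\ell$,
attained only at $P_-$, where $\ell\in(3/4,5/4)$ is constant. Finally,
\[
 \det\nabla^2(\phi+\xi\psi)(P_\pm)=C_\pm(1-c_\pm^2\xi^2)>0
 \quad\mbox{with}\quad c_+^2\ne c_-^2 .
\]}

We treat $d=2$. For $d=3$ the same proof works in $\Omega\times(0,1)$, where the
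eigenspace and the function $\cH$ are unchanged. Estimate \eqref{ell} holds by
localization and even reflection, and \eqref{gap} holds by the choice of $\lambda$.
We only consider data in $\bV_0$, so $v\in X$.

\medskip\noindent{\it Step 1: the potential.}
By even reflection, $P_+$ and $P_-$ are nondegenerate interior maxima of smooth
extensions of $\phi+\xi\psi$ and $-(\phi+\xi\psi)/\ell$. The computation of Lemma~3.1
applies at each of them with $\alpha=1$, without the variable $\xi_d$. The
corresponding weights are constant multiples $k_\pm(\xi)$ of
$(1-c_\pm^2\xi^2)^{-1/2}$. Put
\[
 k:=k_+,\quad \rho:=k_-/k_+,\quad \rho_0:=\rho(1/2),\quad
 \vt:=(\rho-\rho_0)/\rho_1 .
\]
As $\rho'(1/2)\ne0$, for small $\rho_1>0$ the function $\vt\in[-1,1]$ is a coordinate
on an interval about $\xi=1/2$, and $\partial_\vt\log k=O(\rho_1)$. We fix $\rho_1$ so
that
\begin{equation}
 (1+2\max f)\,|\partial_\vt\log k|\le\kappa/2\quad\mbox{for }|\vt|\le1 .
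 \label{ksmall}
\end{equation}
Let $h:=0$ on $[-\ell\sigma,\sigma]$ and, for $\eta>0$,
\begin{align*}
 h(\sigma+\eta)&:=e^{-1/\eta}\Bigl\{1+J^{-1}\Bigl(f_++f_-
   -\frac{\rho_0}{\rho_1}(f_+-f_-)\Bigr)(1/\eta)\Bigr\},\\
 h(-\ell(\sigma+\eta))&:=\rho_1^{-1}e^{-1/\eta}J^{-1}(f_+-f_-)(1/\eta).
\end{align*}
Define $\cW^\sigma$ by \eqref{pot}, and put
$y:=\max\{\max v,-\ell^{-1}\min v\}-\sigma$. Then \eqref{close} and the bound in
\eqref{g1} hold, and \eqref{g2} holds beyond both ends of $[-\ell\sigma,\sigma]$, within
$[-2\sigma,2\sigma]$. Hence Proposition~3.2, \eqref{stab} and Lemma~3.2 remain valid,
with the same proofs.

Fix a small $\sigma$. We use coordinates $v=(\sigma+y)\phi+\sigma\xi\psi$ and evaluate
$k,\vt$ at $\xi$. They are $b$-orthogonal coordinates, by symmetry. In the region
$|\vt|\le1$, the formulas \eqref{asy} hold as $y\searrow0$, with $\alpha=1$ and
$\chi\equiv1$.

\medskip\noindent{\it Step 2: a trapping region.}
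Consider a solution satisfying \eqref{ode}, with $|\vt|\le1$ and $y>0$ small. Then
\eqref{yprime} holds, and
\begin{equation}
 \vt'=-c_2(\vt)\Lambda\bigl\{f_+(1/y)-f_-(1/y)+A\,\partial_\vt\log k+o(1)\bigr\}
 \label{vtprime}
\end{equation}
with a positive continuous function $c_2$. There are two cases.
\begin{itemize}
\item If $B\ge1/2$, then $|\nabla\cH|_b\ge c\Lambda y^{-2}$, while $|\vt'|\le C\Lambda$.
\item If $B<1/2$, then \eqref{kappa} gives, for one choice of the sign,
$1\pm\vt\ge\kappa$, $f_\pm(1/y)\ge\kappa$ and $f_\mp(1/y)=0$. By \eqref{ksmall} and
\eqref{vtprime}, we have $\pm\vt'\le-c\Lambda$, and so $|\nabla\cH|_b\ge c\Lambda$.
\end{itemize}
In both cases \eqref{ode} implies
\begin{equation}
 \frac d{dt}\cH(v)\le-\frac12|\nabla\cH|_b^2\le-c\Lambda^2 .
 \label{dec}
\end{equation}
Since $1\le A\le C$, the quantity $L:=-1/\log\cH(v)$ satisfies $L/y\to1$ as $y\to0$. It
decreases, because $L'=L^2\cH^{-1}\frac d{dt}\cH$. In the first case
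$L'\le-c\Lambda y^{-2}$. In the second case, if $|\vt|>1-\kappa$, the sign in question
is that of $\vt$, so $|\vt|$ decreases. Thus $|\vt|+L$ decreases whenever
$|\vt|>1-\kappa$.

Together with Lemma~3.2(a), this gives $y_1>0$ with the following property. Let a
solution stay in the ball $|u|_\bV\le r_0$ and satisfy
\begin{equation}
 Z<0,\quad y<y_1,\quad |\vt|<1-\kappa\qquad\mbox{at }t=1 .
 \label{start}
\end{equation}
Then $Z<0$, $0<y<2y_1$ and $|\vt|<1$ for all $t\ge1$. Indeed, $y$ cannot reach $2y_1$
because $L$ decreases. For $|\vt|$ to pass from $1-\kappa$ to $1$, the quantity $L$ would
have to drop by $\kappa$, whereas $0<L<\kappa$.

\medskip\noindent{\it Step 3: conclusion.}
For such a solution, \eqref{dec} forces $y\to0$. So $y$ crosses downwards all
sufficiently small levels with $1/y\in s_0+\mathbb N$. At these crossings
\eqref{yprime} gives $B\ge-o(1)$. As $\tilde f(s_0)\le-4$, we obtain
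\[
 \liminf_{t\to\infty}\vt(t)\le-\tfrac34,\qquad
 \limsup_{t\to\infty}\vt(t)\ge\tfrac34 ,
\]
and the solution does not converge.

Let $\cO$ be the set of $u_0\in\bV_0$ with $E_\sigma(u_0)<\delta$, as in \eqref{stab},
whose solution satisfies \eqref{start}. It is open by Proposition~3.2. It contains
$(\sigma+\eta)\phi+\frac\sigma2\psi$ for small $\eta>0$. Indeed, this datum has $Z<0$,
and its solution stays close to the equilibrium $\sigma\phi+\frac\sigma2\psi$ on $[0,1]$,
where Lemma~3.2(a) therefore applies. \fin

\section*{Appendix}

We construct the two domains. We use the smooth dependence of simple eigenvalues and
their eigenfunctions on smooth deformations of the domain, and Hadamard's formulas for
their derivatives; see \cite{Hen05}.

\paragraph{Lemma A.}
{\it Statements {\rm(a)} and {\rm(b)} of Proposition~3.1 hold in the unit ball, with
$\lambda_\Omega=0$, $\lambda_\Gamma=d$ and $X=\{e\cdot x:e\in\R^d\}$.}

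\paragraph{Proof.}
Statement (b) is clear. The form $q$ splits according to spherical harmonics. On the
component of degree $j\ge1$,
\[
 q(z,z)\ge\bigl(j(j+d-1)-d\bigr)\int_\Gamma z_\Gamma^2\,d\Gamma,
\]
with equality only for harmonic $z$. The constraints concern only the radial component
$z$, whose trace is a constant $z_\Gamma$. If $z_\Gamma=0$, as in (P) and (P3), then
$q(z,z)>0$ unless $z=0$. Otherwise, in (P1) and (P2),
\[
 |z_\Gamma||\Omega|\le\Bigl|\int_\Omega(z-z_\Gamma)\,dx\Bigr|
 =\frac1d\Bigl|\int_\Omega x\cdot\nabla z\,dx\Bigr| .
\]
The Schwarz inequality gives
$\int_\Omega|\nabla z|^2dx\ge d(d+2)z_\Gamma^2|\Omega|>d\,z_\Gamma^2|\Gamma|$. \fin

\paragraph{Proof of Proposition 3.1.}
The polynomial $Y(x):=\sum_ix_i^4-3|x|^4/(d+2)$ is harmonic. For small $\eps>0$, let
$\Omega$ be bounded by $\{(1+\eps Y(\omega))\omega:|\omega|=1\}$, and let
$\lambda_\Omega:=\eps^2$. Consider the eigenvalue problem for $\lambda_\Gamma$:
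\[
 -\Delta v=\lambda_\Omega v\ \mbox{ in }\Omega,\qquad
 \dn v-\Delta_\Gamma v=\lambda_\Gamma v\ \mbox{ on }\Gamma .
\]
At $\eps=0$, the eigenvalue $d$ is simple among functions that are odd in $x_1$ and even
in the other variables. It continues smoothly in $\eps$, with its eigenfunction.
Permuting the coordinates and taking linear combinations, we obtain odd eigenfunctions
$v_e=e\cdot x+O(\eps)$, $e\in\R^d$, with a common eigenvalue $\lambda_\Gamma$. They form
the space $X$.

After pulling back to the ball, $q$ and the constraints depend continuously on $\eps$.
By Lemma~A, $q$ therefore remains coercive on a subspace of codimension $d$ of $\bV_0$.
Since $X\subset\bV_0$ lies in its kernel, (a) follows. Property (b) is open in $C^2$.

For (c) we compute the first variation. Let $|e|=1$. On the unit sphere,
\[
 (e\cdot\omega)Y=Y_3+Y_5,\qquad Y_3:=\partial_eY/(d+6),
\]
where $Y_j$ is a spherical harmonic of degree $j$. To first order in $\eps$, the normal
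and the sum $\mathsf H$ of the principal curvatures of $\Gamma$ satisfy
\[
 e\cdot\boldsymbol\nu=e\cdot\omega-\eps\bigl((d+2)Y_3-4Y_5\bigr),\qquad
 \mathsf H=d-1+\eps(3d+9)Y .
\]
Write $v_e=e\cdot x+\eps\dot v+O(\eps^2)$, where $\dot v$ is harmonic. We normalize $v_e$
so that $\dot v$ has no component of degree one. Using
$\Delta_\Gamma(e\cdot x)=-\mathsf H\,e\cdot\boldsymbol\nu$, the boundary condition gives,
on the unit sphere $\mathbb S$,
\[
 (\partial_r-\Delta_{\mathbb S}-d)\dot v
 =(d^2-9)Y_3-(6d+9)Y_5+\dot\lambda_\Gamma\,e\cdot\omega .
\]
Hence $\dot\lambda_\Gamma=0$ and
\[
 \dot v=\frac{d-3}2\,r^3Y_3-\frac{6d+9}{4d+20}\,r^5Y_5 .
\]
The maximum point of $v_e$ is $e+O(\eps)$. Moreover, $Y_3(e)=4Y(e)/(d+6)$ and
$Y_5(e)=(d+2)Y(e)/(d+6)$. Identify $\cS$ with $\mathbb S$ by $e\mapsto v_e/\max v_e$.
Then, in $C^2(\mathbb S)$,
\[
 \rho=1+\eps(Y+\dot v-\partial_r\dot v)(e)+O(\eps^2)=1+\eps\,C_dY(e)+O(\eps^2),
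\]
with $C_2=3$ and $C_3=23/8$.

Define $\rho_0,\rho_1$ by $\rho_0-\rho_1=\min_\cS\rho$ and $\rho_0+\rho_1=\max_\cS\rho$.
As $\eps\to0$, the function $k$ converges in $C^2$ to a positive constant, and $\vt$
converges in $C^2$ to an increasing affine function of $\sum_ie_i^4$. The latter is a
Morse function on $\mathbb S$, and all its local extrema are global. For $d=2$ it equals
$(3+\cos4\theta)/4$ in polar coordinates. For $d=3$ its critical points are $6$ maxima,
$12$ saddles and $8$ minima, with values $1$, $1/2$ and $1/3$. So (c) holds for the limit
functions and, by compactness, for small $\eps$. \fin

\paragraph{Proof of Proposition 4.1.}
In $S:=(0,\pi)^2$, the first positive Neumann eigenvalue is $1$, with eigenfunctions
$\phi=\cos x_1+\cos x_2$ and $\psi=\cos x_1-\cos x_2$. It is simple in each of the two
symmetry classes for the reflection in the diagonal. Consider
$\Omega=(I+\eps\Theta+\eps_1\Theta_1)S$, where the smooth fields $\Theta,\Theta_1$ respect
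this reflection and vanish near the corners. Let $\varrho,\varrho_1$ be their normal
components on $\partial S$. The two eigenpairs depend smoothly on $(\eps,\eps_1)$. Near the
corners this holds in every $C^k$ norm, by even reflection.

Hadamard's formula reads
$\dot\lambda\int_S\phi^2=\int_{\partial S}\varrho(|\nabla\phi|^2-\phi^2)$, and likewise for
$\psi$. Take $\varrho$ odd under the reflection through the center of $S$. Then both
eigenvalues have zero derivative in $\eps$. Take $\varrho_1$ with
$\int_{\partial S}\varrho_1\cos x_1\cos x_2\ne0$. Then their difference has nonzero
derivative in $\eps_1$. The implicit function theorem gives $\eps_1=O(\eps^2)$ for which the
two eigenvalues coincide.

At $P_\pm$, the Neumann condition and the diagonal symmetry give
\[
 \nabla\phi=\nabla\psi=0,\quad \psi=0,\quad \nabla^2\phi=-\tfrac\lambda2\phi\,I,\quad
 \nabla^2\psi=\partial_1^2\psi\,\mathrm{diag}(1,-1).
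\]
For $\xi$ near $1/2$, these points are the unique, nondegenerate extrema of $\phi+\xi\psi$
at $\eps=0$, hence also for small $\eps$. After dividing $\phi$ and $\psi$ by $\phi(P_+)$,
all assertions follow with $c_\pm=2\partial_1^2\psi(P_\pm)/(\lambda\phi(P_\pm))$, provided
that $c_+\ne c_-$. At $\eps=0$, both numbers equal $-1$.

The shape derivative $\dot\phi$ solves
\[
 (\Delta+1)\dot\phi=0\ \mbox{ in }S,\qquad
 \dn\dot\phi=\partial_s(\varrho\,\partial_s\phi)+\varrho\phi\ \mbox{ on }\partial S,
\]
where $s$ is arc length, and similarly for $\dot\psi$. Rescaling the eigenfunctions does
not change $c_+/c_-$. We may thus take $\dot\phi,\dot\psi$ orthogonal to the eigenspace.
They are then even under the central reflection, and so
\[
 \frac d{d\eps}\Big|_{\eps=0}\log\frac{c_+}{c_-}
 =-2\partial_1^2\dot\psi(P_+)-\dot\phi(P_+).
\]
Let $\mathcal G$ be the Neumann kernel of $-\Delta-1$ on the complement of the eigenspace.
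Then
\[
 \dot\phi(x)=\int_{\partial S}\varrho\,\bigl\{\phi\,\mathcal G(x,\cdot)
 -\partial_s\phi\,\partial_s\mathcal G(x,\cdot)\bigr\}\,ds,
\]
and likewise for $\dot\psi$. The derivative above thus equals
$\int_{\partial S}\varrho K\,ds$, where $K$ does not depend on $\varrho$ and is bounded away
from $P_+$.

By reflection, the leading singularities of $\mathcal G(P_+,z)$ and
$\partial_{x_1}^2\mathcal G(P_+,z)$ are $-\frac2\pi\log|z|$ and
$-\frac2\pi\partial_1^2\log|z|$. On the two sides meeting at $P_+$, we have
$\psi\sim\mp|z|^2/2$ and $\partial_1^2\log|z|=\mp|z|^{-2}$. Therefore
$K(z)\sim8/(\pi|z|^2)$ on both sides. Choose $\varrho$ nonnegative and nonzero in a
sufficiently small neighborhood of $P_+$, with the opposite values near $P_-$, and zero
elsewhere. Then $\int_{\partial S}\varrho K\,ds>0$, so $c_+\ne c_-$ for small $\eps\ne0$.
\fin

\begin{thebibliography}{99}\small

\bibitem{BT73} C.~Bardos and L.~Tartar, Sur l'unicit\'e r\'etrograde des \'equations
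paraboliques et quelques questions voisines, Arch.\ Ration.\ Mech.\ Anal.\ 50 (1973), 10--25.

\bibitem{Bre73} H.~Br\'ezis, {\it Op\'erateurs maximaux monotones et semi-groupes de
contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{CFP06} R.~Chill, E.~Fa\v sangov\'a and J.~Pr\"uss, Convergence to steady states of
solutions of the Cahn--Hilliard and Caginalp equations with dynamic boundary conditions,
Math.\ Nachr.\ 279 (2006), 1448--1462.

\bibitem{CF15} P.~Colli and T.~Fukao, Equation and dynamic boundary condition of
Cahn--Hilliard type with singular potentials, Nonlinear Anal.\ 127 (2015), 413--433.

\bibitem{CF20} P.~Colli and T.~Fukao, Cahn--Hilliard equation on the boundary with bulk
condition of Allen--Cahn type, Adv.\ Nonlinear Anal.\ 9 (2020), 16--38; arXiv:1803.05314.

\bibitem{CF25} P.~Colli and T.~Fukao, Asymptotic analysis of the Allen--Cahn equation with
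dynamic boundary conditions of Cahn--Hilliard type, arXiv:2508.02021.

\bibitem{EHS08} G.~A.~Enciso, M.~W.~Hirsch and H.~L.~Smith, Prevalent behavior of strongly
order preserving semiflows, J.\ Dynam.\ Differential Equations 20 (2008), 115--132.

\bibitem{FW21} T.~Fukao and H.~Wu, Separation property and convergence to equilibrium for the
equation and dynamic boundary condition of Cahn--Hilliard type with singular potential,
Asymptot.\ Anal.\ 124 (2021), 303--341.

\bibitem{GW08} C.~G.~Gal and H.~Wu, Asymptotic behavior of a Cahn--Hilliard equation with
Wentzell boundary conditions and mass conservation, Discrete Contin.\ Dyn.\ Syst.\ 22 (2008),
1041--1063.

\bibitem{GGH15} M.~Ghisi, M.~Gobbino and A.~Haraux, A description of all possible decay rates
for solutions of some semilinear parabolic equations, J.\ Math.\ Pures Appl.\ 103 (2015),
868--899.

\bibitem{GMS11} G.~R.~Goldstein, A.~Miranville and G.~Schimperna, A Cahn--Hilliard model in a
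domain with non-permeable walls, Phys.\ D 240 (2011), 754--766.

\bibitem{Hen81} D.~Henry, {\it Geometric theory of semilinear parabolic equations},
Springer, 1981.

\bibitem{Hen05} D.~Henry, {\it Perturbation of the boundary in boundary-value problems of
partial differential equations}, Cambridge University Press, 2005.

\bibitem{Hir88} M.~W.~Hirsch, Stability and convergence in strongly monotone dynamical
systems, J.\ Reine Angew.\ Math.\ 383 (1988), 1--53.

\bibitem{Lio84} P.-L.~Lions, Structure of the set of steady-state solutions and asymptotic
behaviour of semilinear heat equations, J.\ Differential Equations 53 (1984), 362--386.

\bibitem{LW19} C.~Liu and H.~Wu, An energetic variational approach for the Cahn--Hilliard
equation with dynamic boundary condition: model derivation and mathematical analysis,
Arch.\ Ration.\ Mech.\ Anal.\ 233 (2019), 167--247.

\bibitem{MS88} J.~Mallet-Paret and G.~R.~Sell, Inertial manifolds for reaction diffusion
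equations in higher space dimensions, J.\ Amer.\ Math.\ Soc.\ 1 (1988), 805--866.

\bibitem{PdM82} J.~Palis and W.~de Melo, {\it Geometric theory of dynamical systems},
Springer, 1982.

\bibitem{Pol89} P.~Pol\'a\v cik, Convergence in smooth strongly monotone flows defined by
semilinear parabolic equations, J.\ Differential Equations 79 (1989), 89--110.

\bibitem{PR96} P.~Pol\'a\v cik and K.~P.~Rybakowski, Nonconvergent bounded trajectories in
semilinear heat equations, J.\ Differential Equations 124 (1996), 472--494.

\bibitem{PS02} P.~Pol\'a\v cik and F.~Simondon, Nonconvergent bounded solutions of semilinear
heat equations on arbitrary domains, J.\ Differential Equations 186 (2002), 586--610.

\bibitem{RH99} P.~Rybka and K.-H.~Hoffmann, Convergence of solutions to Cahn--Hilliard
equation, Comm.\ Partial Differential Equations 24 (1999), 1055--1077.

\bibitem{Sim83} L.~Simon, Asymptotics for a class of non-linear evolution equations, with
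applications to geometric problems, Ann.\ of Math.\ 118 (1983), 525--571.

\bibitem{Wu22} H.~Wu, A review on the Cahn--Hilliard equation: classical results and recent
advances in dynamic boundary conditions, Electron.\ Res.\ Arch.\ 30 (2022), 2788--2832.

\bibitem{WZ04} H.~Wu and S.~Zheng, Convergence to equilibrium for the Cahn--Hilliard equation
with dynamic boundary conditions, J.\ Differential Equations 204 (2004), 511--531.

\end{thebibliography}
\end{document}
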